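\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Bias}{\operatorname{Bias}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Moments of the empirical mean in Riemannian and affine manifolds:\\ optimal expansions to all orders, uniform in the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pennec expanded the bias and the covariance of the empirical mean of $n$ IID points in a Riemannian or affine manifold with an error $O(\varepsilon^5)$, where $\varepsilon$ is the diameter of the support. This error does not decrease with $n$, whereas the terms that it accompanies do. We expand all the moments of the empirical mean to every order. After $K-1$ curvature corrections, the error is $O(\varepsilon^{K+3}/n^K)$, for all $n\ge1$ and in the whole range of the concentration conditions that make the mean unique. For the bias and the covariance, both exponents are optimal for every $K$. One correction already contains Pennec's formulas and the covariance of the Bhattacharya--Patrangenaru central limit theorem. We compute the terms of order five, which reveal a bias even on spheres. In Riemannian manifolds, the support condition can be removed at the cost of an unavoidable tail term. Finally, for distributions supported in a ball around their mean, Pennec's archetypal modulation factor is shown to be a sharp bound on the variance, valid for all sample sizes.
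\end{abstract}

\section{Introduction and overview of the results}

Two approximations describe how curvature affects the empirical mean $\bar x_n$ of $n$ IID points in a manifold. The central limit theorem of Bhattacharya and Patrangenaru (BP-CLT) \cite{BP} fixes the distribution and lets $n$ grow. The expansion of Pennec \cite[Theorem 7]{Pennec} fixes $n$ and lets the diameter $\varepsilon$ of the support shrink. If $a,b$ are independent copies of the logarithm of a data point at the population mean $\bar x$, and $a\odot b=a\otimes b+b\otimes a$, it reads
\begin{equation}\label{eq:pennec}
\begin{split}
\Bias(\bar x_n)&=\E[\log_{\bar x}\bar x_n]=\tfrac{n-1}{6n^2}\,\E[(\nabla_aR)(a,b)b]+O(\varepsilon^5),\\
\Cov(\bar x_n)&=\E[(\log_{\bar x}\bar x_n)^{\otimes2}]=\tfrac1n\E[a\otimes a]+\tfrac{n-1}{3n^2}\,\E[a\odot R(a,b)b]+O(\varepsilon^5).
\end{split}
\end{equation}
Neither result implies the other: the remainder in \eqref{eq:pennec} swamps the curvature terms as soon as $n\gtrsim1/\varepsilon$.

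Later work has studied the variance modulation introduced in \cite{Pennec} (see \cite{HEH}), and the effect of the cut locus on the CLT \cite{HLW}. Non-asymptotic upper bounds on the variance were obtained in \cite{LPRS,BS}. They were recently extended to all balls of radius less than $\pi/(2\sqrt\kappa)$ in CAT($\kappa$) spaces by Sch\"otz \cite{Sch} and by Boukhateb, Brunel and Stromme \cite{BBS}. These results are limit theorems or inequalities. To our knowledge, \eqref{eq:pennec} has remained the most precise finite-sample description of the moments.

\paragraph{Assumptions and objectives}
We work under the hypotheses of \cite{Pennec}: the Karcher--Kendall concentration (KKC) conditions in a Riemannian manifold, or the Arnaudon--Li convexity (ALC) conditions in an affine one. For a sample $x_1,\dots,x_n$ of law $\mu$, put $w_i=\log_{\bar x}x_i$ and
\[
\mm_N=\E|w_1|^N\le\varepsilon^N,\qquad
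\EE_p(n)=\E\big[(\log_{\bar x}\bar x_n)^{\otimes p}\big]-\E\Big[\Big(\frac1n\sum_iw_i\Big)^{\otimes p}\Big].
\]
The tensor $\EE_p(n)$ is the effect of curvature on the $p$-th moment. In particular $\EE_1$ is the bias and $\EE_2=\Cov(\bar x_n)-\MM_2/n$, where $\MM_2=\E[w_1^{\otimes2}]$. Our goal is to describe $\EE_p(n)$ to any accuracy, jointly in $n$ and $\varepsilon$.

\paragraph{Expansion of the moments to all orders}
Our main result, Theorem \ref{thm:main}, provides tensors $c_{p,k}=O(\mm_{k+3})$, independent of $n$, such that for all $p,K,n\ge1$,
\begin{equation}\label{eq:main}
\Big|\,\EE_p(n)-\Big(1-\frac1n\Big)\sum_{k=1}^{K-1}\frac{c_{p,k}}{n^k}\,\Big|\le C\Big(1-\frac1n\Big)\frac{\mm_{K+3}}{n^K}.
\end{equation}
The constant is uniform over all $n$ and all distributions on a given compact set, which need not be small. Each new term thus gains a factor $\varepsilon/n$. Each $c_{p,k}$ can in turn be expanded to any order in the curvature and the moments of $\mu$. This replaces $O(\varepsilon^5)$ by $O(\mm_5/n)$ in \eqref{eq:pennec}, and Theorem \ref{thm:five} gives the next terms. For $p=1,2$ and every $K$, the two sides of \eqref{eq:main} can have the same order simultaneously for all $n\ge2$ (Theorem \ref{thm:optimal}).

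\paragraph{Distributions with arbitrary support}
In a complete Riemannian manifold, \eqref{eq:pennec} holds with $\mm_5$ in place of $\varepsilon^5$ for every distribution with a finite fifth moment, even when the means are not unique. Theorem \ref{thm:tail} gives this at all orders, with a finer remainder.

\paragraph{Link with the BP-CLT}
Let $V$ be the covariance of the limit law in the BP-CLT. The case $K=2$ of \eqref{eq:main} says that $n\Cov(\bar x_n)$ nearly interpolates between its values at $n=1$ and $n=\infty$ (Theorem \ref{thm:clt}):
\[
\Cov(\bar x_n)=\frac1n\Big(\frac1n\MM_2+\Big(1-\frac1n\Big)V\Big)+O\Big(\frac{\mm_5}{n^2}\Big).
\]

\paragraph{Extremal values of the modulation factor}
The modulation factor is $\alpha_n=n\,\E\dist(\bar x,\bar x_n)^2/\mm_2$. For the uniform law on a hypersphere of radius $r$ in a space form, Pennec found the limit $\tan^2(\sqrt\kappa r)/(\kappa r^2)$ in large dimension and for large $n$. Theorem \ref{thm:mod} shows that this value is an upper bound for all $n$, all dimensions and all distributions supported within distance $r$ of their mean, under the KKC conditions with curvature at most $\kappa$. Its hyperbolic analogue is a lower bound. The bounds of \cite{BS,Sch,BBS} apply to more general spaces, but as far as we know they do not identify an optimal constant at fixed positive curvature.

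\section{Regular means in Riemannian and affine manifolds}

\subsection{Notations}
All connections are smooth and torsion-free, and $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. A domain $\U$ is convex if any two of its points are joined by a unique geodesic in $\U$, which depends smoothly on them. Norms refer to the Riemannian metric, or to an auxiliary one in the affine case. The moments of a probability measure $\nu$ at $x$ are $\MM_k\nu(x)=\int(\log_xy)^{\otimes k}\nu(dy)$, and a mean of $\nu$ is a zero of the vector field $\MM_1\nu$. We denote by $A_x(y)$ the covariant derivative at $x$ of the field $x\mapsto-\log_xy$. In the Riemannian case, it is the Hessian of $\frac12\dist(\cdot,y)^2$.

\begin{definition}
A convex domain $\U$ is regular if each compactly supported probability measure $\nu$ on $\U$ has exactly one mean $z$, and $\int A_z(y)\,\nu(dy)$ is invertible.
\end{definition}

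Nondegenerate zeros persist under $C^1$ perturbations. Hence, in a regular domain, the mean is weakly continuous on the probability measures of any compact set $\K$. As these measures form a weakly compact set, their means stay in a compact subset of $\U$, and the inverses of the operators $\int A_z\,d\nu$ are uniformly bounded. We now check that both settings of \cite{Pennec} are regular. Arguments of this type go back to \cite{Kendall,Afsari,AL}.

\subsection{Means in small geodesic balls}
A closed ball $\bar B(o,r)$ satisfies the KKC conditions if $r<\frac12\operatorname{inj}(o)$ and its sectional curvatures are at most some $\kappa>0$ with $\sqrt\kappa\,r<\pi/2$. A slightly larger open ball is then convex, and the variance of a measure compactly supported in it has a unique local minimum there, which lies in $\bar B(o,r)$ if the support does \cite{Karcher,Kendall}. In such a ball, $\dist$ denotes the length of the joining geodesic.

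Normalize $\kappa=1$, and put $S(\rho)=\rho/\sin\rho$ and $f(\rho)=\rho\cot\rho$. For three points $x,y,z$ of the ball, with $\rho=\dist(x,y)$ and $t=\dist(x,z)$, the classical Hessian and hinge comparisons read
\begin{equation}\label{eq:hinge}
A_x(y)\ge f(\rho)\Id,\qquad
\cos\dist(y,z)\le\cos\rho\cos t+\frac{\langle\log_xy,\log_xz\rangle}{S(\rho)S(t)}.
\end{equation}
Let $\nu$ be supported in $\bar B(o,r)$ and let $s=\dist(x,o)$. Take $z=o$, multiply by $S(\rho)\ge1$ and integrate:
\begin{equation}\label{eq:ball}
\cos r\le\cos s\int f(\dist(x,y))\,\nu(dy)+\sin s\;|\MM_1\nu(x)|.
\end{equation}
At a zero of $\MM_1\nu$, this gives $\int A_x\,d\nu\ge\cos r\,\Id$. Every zero is therefore a nondegenerate local minimum. Applying this with radii slightly larger than $r$ shows that the open ball is regular.

\subsection{Means in affine manifolds with convex geometry}
The ALC conditions require a convex domain $\U$ and a smooth function $\varrho$ on $\U\times\U$, convex along geodesics and comparable to $\dist^\gamma$ for some $\gamma\ge2$. Compactly supported measures then have a unique mean \cite{AL}.

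Suppose that $\int A_z\,d\nu$ annihilates some $u\ne0$ at the mean $z$. With $z_t=\exp_z(tu)$, we have $e_t=\MM_1\nu(z_t)=O(t^2)$. The points $y_t=\exp_{z_t}(\log_{z_t}y-e_t)$ lie within $O(t^2)$ of $y$, and their mean is $z_t$. Bound $\varrho(y,y_t)$ from below by its tangent along the geodesic issued from $(z,z_t)$. The linear term integrates to zero, so $\varrho(z,z_t)\le\int\varrho(y,y_t)\,\nu(dy)$. This gives $|t|^\gamma=O(|t|^{2\gamma})$, which is absurd. Hence $\U$ is regular.

\medskip
Unless otherwise stated, $\mu$ is supported in a fixed compact subset $\K$ of a regular domain. The constants $C$, and those implied by $O(\cdot)$, depend on the manifold, on $\K$ and on the orders of the expansions, but never on $\mu$ or $n$.

\section{Taylor expansion of the neighboring logarithm}\label{sec:log}

Following \cite{Pennec}, the neighboring logarithm $l(v,w)\in T_x\M$ is the vector $\log_{\exp_xv}(\exp_xw)$, parallel transported back to $x$. It is smooth and satisfies
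\begin{equation}\label{eq:line}
l(v,\lambda v)=(\lambda-1)v.
\end{equation}
Pennec derived its expansion through order four from Gavrilov's double exponential \cite{Gavrilov}. The Jacobi equation gives a recursion for all orders.

Let $u=\log_zy$. Then $A_z(y)v=-J'(0)$, where $J$ is the Jacobi field along $\tau\mapsto\exp_z(\tau u)$ with $J(0)=v$ and $J(1)=0$. In a parallel frame, $J''+\mathcal R(\tau)J=0$, where $\mathcal R$ has derivatives $\mathcal R_j=(\nabla^j_{u,\dots,u}R)(\cdot,u)u$ at $\tau=0$. Thus $-J'(0)=v-\int_0^1(1-\tau)\mathcal RJ\,d\tau$. Substituting $J=(1-\tau)v+\frac16\big((1-\tau)-(1-\tau)^3\big)\mathcal R_0v+O(|u|^3)$ yields
\[
A_z(y)=\Id-\tfrac13\mathcal R_0-\tfrac1{12}\mathcal R_1-\tfrac1{60}\mathcal R_2-\tfrac1{45}\mathcal R_0^2+O(|u|^5).
\]
The curve $u(t)=l(tv,w)$ starts at $w$ and solves $\dot u=-Av$. Here $A$ is taken at $z=\exp_x(tv)$, so that $R$ is replaced by $R+t\nabla_vR+\frac{t^2}2\nabla^2_{v,v}R+\cdots$. Both equations can be solved degree by degree. The homogeneous part $l_m$ of degree $m$ of $l$ is therefore a universal polynomial in $R$ and its covariant derivatives at $x$.

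For the explicit terms, we use three symbols attached to the ordered pair $(v,w)$:
\[
[c|e]=(\nabla_cR)(v,w)e,\qquad[cc'|e]=(\nabla^2_{c,c'}R)(v,w)e,\qquad\{cc'e\}=R\big(R(v,w)c,c'\big)e.
\]
The first homogeneous parts of $u(t)$ are $u_1=w-tv$, $u_2=0$ and $u_3=\frac t3R(v,w)w-\frac{t^2}6R(v,w)v$. Since $R(v,u_1)=R(v,w)$, the next two are given at $t=1$ by
\begin{align*}
l_4&=\int_0^1\big(\tfrac t3[v|u_1]+\tfrac1{12}[u_1|u_1]\big)dt,\\
l_5&=\int_0^1\big(\tfrac{t^2}6[vv|u_1]+\tfrac t{12}[vu_1|u_1]+\tfrac1{60}[u_1u_1|u_1]+\tfrac1{45}\{u_1u_1u_1\}\\
&\hspace{5cm}+\tfrac13R(v,u_3)u_1+\tfrac13R(v,w)u_3\big)dt.
\end{align*}
The first Bianchi identity gives $R(v,w)R(v,w)c=\{cwv\}-\{cvw\}$. Integrating, we obtain the following formulas, of which $l_3$ and $l_4$ agree with \cite[Theorem 3]{Pennec}.

\begin{lemma}[The neighboring logarithm through order five]\label{lem:log}
Up to terms of order six, $l=w-v+l_3+l_4+l_5$, where
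\begin{align*}
l_3={}&\tfrac13R(v,w)w-\tfrac16R(v,w)v,\\
l_4={}&\tfrac1{12}[w|w]+\tfrac18[v|w]-\tfrac1{24}[w|v]-\tfrac1{12}[v|v],\\
l_5={}&\tfrac1{60}[ww|w]+\tfrac1{120}\big(4[vw|w]-[wv|w]-[ww|v]\big)\\
&+\tfrac1{180}\big([wv|v]-4[vw|v]+6[vv|w]\big)-\tfrac1{40}[vv|v]\\
&+\tfrac1{45}\{www\}+\tfrac1{90}\big(-\{vww\}-11\{wvw\}+4\{wwv\}\big)\\
&+\tfrac1{90}\big(4\{wvv\}-\{vwv\}+4\{vvw\}\big)-\tfrac7{360}\{vvv\}.
\end{align*}
\end{lemma}

\section{Expansion of the mean of a distribution}

We now take $x=\bar x$ and identify points with their logarithms at $\bar x$. Thus $\mu$ becomes a centered measure on the compact set $W=\{s\log_{\bar x}y:y\in\K,\ 0\le s\le1\}$. The idea is to contract the data towards $\bar x$, and to expand in the contraction parameter before taking any expectation. For a probability measure $\nu$ on $W$ and $s\in[0,1]$, let $v(s,\nu)$ be the mean of the contracted measure, and put
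\begin{equation}\label{eq:Phi}
\Phi(s,\nu)=v(s,\nu)^{\otimes p}-\Big(s\int w\,\nu(dw)\Big)^{\otimes p},\qquad\text{where}\quad\int l\big(v(s,\nu),sw\big)\,\nu(dw)=0.
\end{equation}
With $\mu_n=\frac1n\sum_i\delta_{w_i}$, we have $\EE_p(n)=\E\,\Phi(1,\mu_n)$. Moreover, for all $s$ and $w$,
\begin{equation}\label{eq:zeros}
\Phi(s,\mu)=0,\qquad\Phi(s,\delta_w)=0.
\end{equation}
We split $\Phi$ by Taylor's formula in $s$:
\[
\Phi(1,\nu)=\sum_{m<N}\Phi_m(\nu)+\Psi_N(\nu),\qquad\Phi_m(\nu)=\frac1{m!}\partial_s^m\Phi(0,\nu).
\]

\subsection{Derivatives of the remainder}
The point $\bar x$ ranges in a compact set, so all the sets $\exp_{\bar x}W$ lie in a single compact subset of $\U$. By regularity, the solutions of \eqref{eq:Phi} stay in a compact set, on which the derivatives of $l$ are bounded. The inverse of $\int\partial_vl\,d\nu$ at the solution is bounded as well. The implicit function theorem extends $v$ smoothly to nearby values of $s$ and nearby signed measures. We write $D$ for differentiation in the measure.

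Let $Z_1,\dots,Z_q$ be signed measures on $W$ of total variation at most $2$, and put
\[
G(v,s,t)=\int l(v,sw)\,\Big(\nu+\sum_it_iZ_i\Big)(dw),\qquad\omega^N=\int|w|^N\Big(\nu+\sum_i|Z_i|\Big)(dw).
\]
Each differentiation in $s$ brings a factor $w$ under the integral. By H\"older's inequality, any derivative of $G$ containing $j\le N$ differentiations in $s$ is $O(\omega^j)$ at the solution for $t=0$.

Now differentiate the identity $G(v(s,t),s,t)=0$. This expresses each derivative of $v$ through $(\partial_vG)^{-1}$, derivatives of $G$ and lower derivatives of $v$, and all terms contain the same total number $j$ of differentiations in $s$. By induction, this derivative of $v$ is $O(\omega^j)$. The same clearly holds for $s\int w\,d\nu$, hence for $\Phi$ by the Leibniz rule. The integral form of the Taylor remainder gives the following estimate.

\begin{lemma}[Weighted derivative bounds]\label{lem:deriv}
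For all $N,q\ge0$,
\[
\big|D^q\Psi_N(\nu)[Z_1,\dots,Z_q]\big|\le C\int|w|^N\Big(\nu+\sum_i|Z_i|\Big)(dw).
\]
\end{lemma}

The computation also shows that each $Z_i$ enters these derivatives linearly, through integrals of smooth functions. Expectations with respect to a random $Z_i$ therefore commute with them.

\subsection{The polynomial terms}
Write $\MM_k$ for the moments of $\nu$, and rewrite \eqref{eq:Phi} as $v=s\MM_1+\int(l_3+l_4+\cdots)(v,sw)\,\nu(dw)$. This determines the Taylor coefficients $v_m$ of $v$ in $s$ recursively. Thus $\Phi_m(\nu)$ is a universal sum of contractions of curvature tensors and their derivatives with products $\MM_{k_1}\otimes\cdots\otimes\MM_{k_j}$, where $k_i\ge1$ and $\sum k_i=m$.

The terms involving only $\MM_1$ are obtained by keeping the part of $l$ of degree at most one in $w$, that is, by solving $l(v,0)+\partial_wl(v,0)\,s\MM_1=0$. By \eqref{eq:line}, the solution is $v=s\MM_1$. These terms cancel in $\Phi$, so every remaining product has $j\le m-1$ factors.

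For $\nu=\mu_n$, each coordinate of such a product is a product of empirical averages $\bar g_i=\int g_i\,d\mu_n$. The formula relating moments to joint cumulants gives
\begin{equation}\label{eq:cum}
\E[\bar g_1\cdots\bar g_j]=\sum_\pi n^{|\pi|-j}\prod_{I\in\pi}\cum\big(g_i(w_1):i\in I\big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Hence $\E\,\Phi_m(\mu_n)$ is a polynomial in $1/n$ of degree at most $m-2$. Its constant term is $\Phi_m(\mu)$. By \eqref{eq:zeros}, it vanishes at $1/n=0$ and at $1/n=1$. We have proved:

\begin{lemma}[Degree of the terms of order $m$]\label{lem:poly}
For all $m\ge0$ and $n\ge1$,
\[
\E\,\Phi_m(\mu_n)=\Big(1-\frac1n\Big)\sum_{k=1}^{m-3}\frac{c_{p,k,m}}{n^k}.
\]
The tensors $c_{p,k,m}$ are universal contractions of $R$ and its covariant derivatives at $\bar x$ with products of moments of $\mu$ of total order $m$.
\end{lemma}

This explains why curvature first appears at order four, and why it comes with the factor $(n-1)/n^2$ in \eqref{eq:pennec}.

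\section{Non-asymptotic expansion of the moments of the empirical mean}

\subsection{Expectation of the remainder}
Expansions in $1/n$ of smooth functionals of an empirical measure originate with von Mises \cite{vM}; see \cite{CST} for all orders. We need a version that is valid from $n=1$ and keeps track of the weight in Lemma \ref{lem:deriv}.

Let $\Psi=\Psi_N$ and $Z_i=\delta_{w_i}-\mu$. We introduce the observations one at a time by setting $g(k)=\E\,\Psi(\mu+\frac1n\sum_{i\le k}Z_i)$ for $0\le k\le n$. Then $g(0)=0$ and $g(n)=\E\,\Psi(\mu_n)$. Newton's formula for the forward differences is
\begin{equation}\label{eq:newton}
g(n)=\sum_{j=1}^{\min(n,K-1)}\binom nj\Delta^jg(0)+\sum_{k=0}^{n-K}\binom{n-1-k}{K-1}\Delta^Kg(k),
\end{equation}
and the weights in the last sum add up to $\binom nK$.

Let $j+k\le n$. By exchangeability, $\Delta^jg(k)$ is the expected mixed difference of $\Psi$ with increments $Z_1/n,\dots,Z_j/n$, based at $\nu=\mu+\frac1n\sum_{j<i\le j+k}Z_i$. Apply Taylor's formula with second-order remainder to each increment. Any term linear in one of the $Z_i$ has expectation zero, so
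\begin{equation}\label{eq:diff}
\Delta^jg(k)=\frac1{n^{2j}}\int_{[0,1]^j}\E\,D^{2j}\Psi\Big(\nu+\frac1n\sum_{i\le j}t_iZ_i\Big)[Z_1,Z_1,\dots,Z_j,Z_j]\prod_{i\le j}(1-t_i)\,dt_i.
\end{equation}
The argument of $D^{2j}\Psi$ is a probability measure with expectation $\mu$. Lemma \ref{lem:deriv} gives $|\Delta^jg(k)|\le C\mm_Nn^{-2j}$, so the last sum in \eqref{eq:newton} is $O(\mm_Nn^{-K})$.

For $k=0$ and $j\le\min(n,K-1)$, expand the integrand of \eqref{eq:diff} around $\mu$ and use Lemma \ref{lem:deriv} again:
\[
\Delta^jg(0)=\sum_{|\alpha|<K+j}\frac{n^{-|\alpha|}}{\alpha!}\,\E\,D^{|\alpha|}\Psi(\mu)[Z^\alpha]+O(\mm_Nn^{-K-j}).
\]
Here $\alpha\in\{2,3,\dots\}^j$, and $Z^\alpha$ repeats $Z_i$ exactly $\alpha_i$ times. We insert this in \eqref{eq:newton}. The indices $n<j<K$ may be included, because $\binom nj$ vanishes for them. Write $j!\binom nj=\sum_i\mathsf s(j,i)n^i$ with the signed Stirling numbers, and collect the powers of $n$.

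\begin{lemma}[Sampling expansion]\label{lem:sampling}
For all $N\ge0$ and $K,n\ge1$,
\[
\E\,\Psi_N(\mu_n)=\sum_{k=1}^{K-1}\frac{\beta_k(\Psi_N)}{n^k}+O\Big(\frac{\mm_N}{n^K}\Big),\qquad\beta_k(\Psi_N)=O(\mm_N),
\]
where
\begin{equation}\label{eq:beta}
\beta_k(\Psi)=\sum_{j=1}^k\ \sum_{\substack{\alpha\in\{2,3,\dots\}^j\\k<|\alpha|\le k+j}}\frac{\mathsf s(j,|\alpha|-k)}{j!\,\alpha!}\,\E\,D^{|\alpha|}\Psi(\mu)[Z^\alpha].
\end{equation}
\end{lemma}

\subsection{Moments of the empirical mean to all orders}
Put $c_k(\Psi)=\beta_1(\Psi)+\dots+\beta_k(\Psi)$. For $n\ge2$, we can divide the expansion of Lemma \ref{lem:sampling} by $1-1/n\ge1/2$. For $n=1$, we have $\E\,\Psi_N(\mu_1)=0$ by \eqref{eq:zeros}. Adding the terms of Lemma \ref{lem:poly}, we get for all $N,K,n$:
\begin{equation}\label{eq:master}
\EE_p(n)=\Big(1-\frac1n\Big)\Big(\sum_{m<N}\sum_{k=1}^{m-3}\frac{c_{p,k,m}}{n^k}+\sum_{k=1}^{K-1}\frac{c_k(\Psi_N)}{n^k}+O\Big(\frac{\mm_N}{n^K}\Big)\Big).
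\end{equation}
Define $c_{p,k}=c_k(\Psi_0)$, where $\Psi_0=\Phi(1,\cdot)$. The coefficients of an asymptotic expansion in $1/n$ are unique, so $c_{p,k}=\sum_{m=k+3}^{N-1}c_{p,k,m}+c_k(\Psi_N)$ for every $N$. If we choose $N=K+3$, the double sum in \eqref{eq:master} contains only powers $k\le K-1$, and we obtain \eqref{eq:main}. The choice $K=1$ gives the pure high concentration expansion.

\begin{theorem}[Moments of the empirical mean]\label{thm:main}
Let $\K$ be a compact subset of a regular domain, for instance a closed KKC ball or a compact subset of an ALC manifold. Let $p,K,N,k\ge1$. For every probability measure $\mu$ on $\K$ and every $n\ge1$,
\begin{align}
\EE_p(n)&=\Big(1-\frac1n\Big)\Big(\sum_{k=1}^{K-1}\frac{c_{p,k}}{n^k}+O\Big(\frac{\mm_{K+3}}{n^K}\Big)\Big),\label{eq:A}\\
c_{p,k}&=\sum_{m=k+3}^{N-1}c_{p,k,m}+O(\mm_N),\label{eq:B}\\
\EE_p(n)&=\Big(1-\frac1n\Big)\Big(\sum_{m=4}^{N-1}\sum_{k=1}^{m-3}\frac{c_{p,k,m}}{n^k}+O\Big(\frac{\mm_N}n\Big)\Big).\label{eq:C}
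\end{align}
The implied constants do not depend on $\mu$ or $n$. The tensors $c_{p,k}$ are given by the partial sums of \eqref{eq:beta} for $\Psi=\Phi(1,\cdot)$, and the $c_{p,k,m}$ are those of Lemma \ref{lem:poly}.
\end{theorem}

\subsection{Bias and covariance at order five}
Split the polynomial $\Phi_m(\mu_n)$ into parts that are homogeneous in each $w_i$. A part of degree one in some $w_i$ has expectation zero. A part involving a single $w_i$ vanishes, because the mean of points on one geodesic through $\bar x$ is their tangent average. For $m\le5$, only the bidegrees $(2,2)$ and $(2,3)$ remain. They occur $\binom n2$ and $n(n-1)$ times respectively, and can be read on the sample $(a,b,0,\dots,0)$.

Put $h=1/n$, and let the symbols of Section \ref{sec:log} now refer to the pair $(a,b)$. For this sample, $v_1=h(a+b)$, $v_2=0$ and $R(v_1,b)=-R(v_1,a)=hR(a,b)$. Lemma \ref{lem:log} gives
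\begin{align*}
v_3&=h\sum_{w=a,b}l_3(v_1,w)=\tfrac{h^2}3R(a,b)(b-a),\\
v_4&=h\sum_{w=a,b}l_4(v_1,w)=\tfrac{h^2(1+h)}{12}\big([b|b]-[a|a]\big)+\tfrac{h^3}6\big([a|b]-[b|a]\big),\\
v_5&=h\sum_{w=a,b}l_5(v_1,w)+h\sum_{w=a,b}\partial_vl_3(v_1,w)\,v_3.
\end{align*}
Introduce
\[
(P_1,P_2,P_3)=\big([ab|b],[ba|b],[bb|a]\big),\qquad(Q_1,Q_2,Q_3)=\big(\{abb\},\{bab\},\{bba\}\big).
\]
The parts of bidegree $(2,3)$ of the two sums in $v_5$ are respectively
\begin{gather*}
h^3\Big(\frac{4P_1-P_2-P_3}{120}+h\frac{P_1+11P_2-9P_3}{180}-\frac{Q_1+11Q_2-4Q_3}{90}-h\frac{Q_1-9Q_2+Q_3}{90}\Big),\\
h^3\Big(-\frac{Q_1}9+h\frac{Q_1-Q_2-Q_3}{18}\Big).
\end{gather*}
For $m=4,5$, we have $\Phi_m=v_m$ when $p=1$, and $\Phi_m=v_1\odot v_{m-1}$ when $p=2$. We take expectations, using at order four that the law of $(a,b)$ is symmetric, and apply \eqref{eq:C} with $N=6$.

\begin{theorem}[Bias and covariance through order five]\label{thm:five}
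In the setting of Theorem \ref{thm:main}, with $a,b$ independent copies of $w_1$,
\begin{align*}
\Bias(\bar x_n)={}&\frac{n-1}{n^2}\,\E\Big[\frac{[a|b]}6+\frac{4P_1-P_2-P_3}{120}-\frac{11Q_1+11Q_2-4Q_3}{90}\\
&\qquad\qquad+\frac{P_1+11P_2-9P_3}{180\,n}+\frac{2Q_1+2Q_2-3Q_3}{45\,n}\Big]+O\Big(\frac{\mm_6}n\Big),\\
\Cov(\bar x_n)={}&\frac{\MM_2}n+\frac{n-1}{n^2}\,\E\Big[\frac{a\odot R(a,b)b}3+\frac{n+1}{12n}\,a\odot[b|b]+\frac{b\odot([a|b]-[b|a])}{6n}\Big]+O\Big(\frac{\mm_6}n\Big).
\end{align*}
\end{theorem}

The terms of order four are those of \eqref{eq:pennec}. The bias of order four vanishes in symmetric spaces, but the next one need not. In constant curvature $\kappa$ and dimension $d$, we have $P_i=0$, $Q_1=Q_2=\kappa\langle a,b\rangle R(a,b)b$ and $Q_3=\kappa|b|^2R(a,b)a$. If $\MM_2=\frac{\sigma^2}d\Id$, then $\E Q_1=0$ and
\[
\Bias(\bar x_n)=-\frac{\kappa^2\sigma^2}{45}\Big(1-\frac1d\Big)\frac{(n-1)(2n-3)}{n^3}\,\E\big[|w_1|^2w_1\big]+O\Big(\frac{\mm_6}n\Big).
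\]
This bias is opposite to the skewness vector $\E[|w_1|^2w_1]$, on spheres and hyperbolic spaces alike.

\subsection{Optimality of the remainders}
Fix $K\ge1$. Applying \eqref{eq:A} with $K+1$, and then \eqref{eq:B}, shows that the left side of \eqref{eq:main} equals
\begin{equation}\label{eq:exactrem}
\Big(1-\frac1n\Big)n^{-K}\,\big|c_{p,K,K+3}+O(\mm_{K+4})\big|.
\end{equation}
We need an example with $c_{p,K,K+3}\ne0$. For an integer $q\ge0$, consider near the origin of $\R^2$ the metric
\[
d\xi^2+d\eta^2+\xi^q(\xi\,d\eta-\eta\,d\xi)^2.
\]
These coordinates are normal at the origin, by Gauss's lemma. Rescaling by $s$ multiplies the last term by $s^{q+2}$. The first variation of the squared distance between $v=(\xi,\eta)$ and $w=(X,Y)$ with respect to this factor is the energy of the straight segment for that term:
\[
E(v,w)=(\xi Y-\eta X)^2\int_0^1\big((1-\tau)\xi+\tau X\big)^q\,d\tau.
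\]
Hence $v_m=0$ for $1<m<q+3$, and $v_{q+3}=-\frac12\int\nabla_vE(\MM_1,w)\,\nu(dw)$.

By \eqref{eq:cum}, the coefficient of the highest power of $1/n$ in Lemma \ref{lem:poly} comes from the products with $m-1$ factors, each being replaced by a joint cumulant. These products arise from the part of $E$ that is quadratic in $w$, namely
\[
\frac1{q+1}\big(\xi^{q+2}Y^2-2\xi^{q+1}\eta\,XY+\xi^q\eta^2X^2\big).
\]
Let $X$ be bounded and centered, and let $Y=\pm1$ be an independent fair sign. The first term contributes no cumulant, since $Y^2$ is constant. Nor does the third, since $X$ and $Y$ are independent. For the middle term, with $X$ repeated $j$ times,
\[
\cum(X,\dots,X,Y,XY)=\partial_\lambda^j\Big|_{\lambda=0}\frac{\E[Xe^{\lambda X}]}{\E[e^{\lambda X}]}=\cum_{j+1}(X).
\]
For $p=1$, take $q=K$. The first coordinate of the top coefficient of $\E\,v_{q+3}$ is $\cum_{K+1}(X)$. For $p=2$, take $q=K-1$. The trace of $\Phi_{q+4}$ is $2\langle v_1,v_{q+3}\rangle$, and by Euler's identity its top coefficient is $\frac{2(K+1)}K\cum_{K+1}(X)$. In both cases the top coefficient of $\E\,\Phi_{K+3}(\mu_n)$ is $-c_{p,K,K+3}$. A centered Bernoulli variable with a small parameter has $\cum_{K+1}(X)\ne0$. We apply \eqref{eq:exactrem} to the law $\mu_\varepsilon$ of $\varepsilon(X,Y)$.

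\begin{theorem}[Optimality]\label{thm:optimal}
For $p\in\{1,2\}$ and each $K\ge1$, there are a Riemannian surface, a constant $c>0$ and distributions $\mu_\varepsilon$ with support of diameter $O(\varepsilon)$ such that the left side of \eqref{eq:main} is at least $c\,\varepsilon^{K+3}/n^K$ for all small $\varepsilon$ and all $n\ge2$.
\end{theorem}

\subsection{Removing the condition on the support}
Let $\M$ be a complete Riemannian manifold, let $N\ge\max(p,4)$, and let $\mu$ satisfy $\mm_N<\infty$. Here $\bar x$ and $\bar x_n$ are any global minimizers of the variance, chosen measurably, and $\log$ is any measurable choice of a shortest geodesic. At a minimizer, the first variation inequality gives $\langle\MM_1,u\rangle\le0$ for all $u$. Thus $\MM_1=0$, for $\mu$ as well as for the sample.

Choose $r>0$ such that $B(\bar x,5r)$ is regular and strongly convex, with $A\ge\frac12\Id$ for all pairs of its points. Put $\tau_j=\E[|w_1|^j\mathbf 1_{|w_1|>r}]$, and truncate the data:
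\[
w_i'=w_i\mathbf 1_{|w_i|\le r}-e,\qquad e=\E[w_1\mathbf 1_{|w_1|\le r}],\qquad|e|\le\min(r,\tau_1).
\]
The law $\mu'$ of $x_i'=\exp_{\bar x}w_i'$ is supported in $\bar B(\bar x,2r)$, has mean $\bar x$, and satisfies $\mm_N(\mu')\le2^N\mm_N$. Let $v$ and $v'$ be the logarithms at $\bar x$ of the two empirical means, and let $\delta=|e|+\frac1n\sum_i|w_i|\mathbf 1_{|w_i|>r}$.

We claim that $|v-v'|\le C\delta$. Minimality gives $\sum_i(|v|-|w_i|)^2\le\sum_i|w_i|^2$, whence $|v|\le\frac2n\sum_i|w_i|\le2r+2\delta$. This proves the claim if $\delta>r$. Otherwise $\bar x_n\in\bar B(\bar x,4r)$, and
\[
|\log_{\bar x_n}x_i-\log_{\bar x_n}x_i'|\le C\big(|e|+|w_i|\mathbf 1_{|w_i|>r}\big),
\]
by smoothness if $|w_i|\le r$ and by the triangle inequality if not. The gradient at $\bar x_n$ of the variance of the truncated sample is therefore $O(\delta)$, and strong convexity proves the claim.

The two tangent averages differ by at most $\delta$. Consequently $\EE_p(n)$ changes by at most $C\,\E[\delta+\delta^p]\le C\tau_p$ when $\mu$ is replaced by $\mu'$. Next, the moments of $\mu'$ are bounded, and $\MM_j\mu-\MM_j\mu'=O(\tau_j)$. Since $\tau_i\tau_j\le\tau_{i+j}$, and $\tau_j\le C\mm_N$ for $j\le N$, each $c_{p,k,m}$ with $m<N$ changes by $O(\mm_N)$. It remains to apply \eqref{eq:C} to $\mu'$.

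\begin{theorem}[Expansion without concentration conditions]\label{thm:tail}
Let $\bar x$ be a Fr\'echet mean of a distribution $\mu$ on a complete Riemannian manifold, with $\mm_N<\infty$ and $N\ge\max(p,4)$. For all $n\ge1$ and every measurable choice of $\bar x_n$,
\[
\Big|\,\EE_p(n)-\Big(1-\frac1n\Big)\sum_{m=4}^{N-1}\sum_{k=1}^{m-3}\frac{c_{p,k,m}}{n^k}\,\Big|\le C\Big(\frac{\mm_N}n+\E\big[|w_1|^p\mathbf 1_{|w_1|>r}\big]\Big)\le C'\mm_N.
\]
The constants $r,C,C'$ depend only on $p$, $N$ and the metric near $\bar x$.
\end{theorem}

The tail term cannot be dropped. On the unit circle, take $\mu=(1-q)\delta_0+q\delta_\pi$ with $q$ small, and $\bar x=q\pi$. If a fraction $\hat q$ of the sample falls at $\pi$, then $-\hat q\pi$ is an empirical Fr\'echet mean. With this choice the bias tends to $-2\pi q$, while all curvature terms vanish and $\tau_1=q(1-q)\pi$.

\section{Link with the asymptotic covariance}

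We return to the setting of Theorem \ref{thm:main}, and write $A(w)=A_{\bar x}(\exp_{\bar x}w)=-\partial_vl(0,w)$. Put
\[
H=\E\,A(w_1),\qquad V=H^{-1}\MM_2H^{-\top},\qquad L=\E\,\partial_v^2l(0,w_1).
\]
In the Riemannian case, $V$ is the covariance in the BP-CLT. Differentiating \eqref{eq:Phi} at $(1,\mu)$ in the direction $Z=\delta_w-\mu$ gives
\[
Dv[Z]=H^{-1}w,\qquad D^2v[Z,Z]=H^{-1}\big(2(H-A(w))H^{-1}w+L(H^{-1}w,H^{-1}w)\big).
\]
By \eqref{eq:beta}, $c_{p,1}=\frac12\E\,D^2\Phi(1,\mu)[Z_1,Z_1]$. Hence $c_{2,1}=V-\MM_2$, and $c_{1,1}$ equals
\[
B=H^{-1}\Big(\tfrac12\E\,L(H^{-1}w_1,H^{-1}w_1)-\E[A(w_1)H^{-1}w_1]\Big).
\]
This is the intrinsic form of the usual second-order bias of an estimating equation \cite{RSU}. We now take $K=2$ in \eqref{eq:A}.

\begin{theorem}[One formula for both regimes]\label{thm:clt}
In the setting of Theorem \ref{thm:main}, for all $n\ge1$,
\[
\Bias(\bar x_n)=\frac{n-1}{n^2}B+O\Big(\frac{\mm_5}{n^2}\Big),\qquad
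\Cov(\bar x_n)=\frac{n-1}{n^2}V+\frac1{n^2}\MM_2+O\Big(\frac{\mm_5}{n^2}\Big).
\]
\end{theorem}

Letting $n\to\infty$ recovers the asymptotic covariance. Expanding $B$ and $V$ by \eqref{eq:B} recovers \eqref{eq:pennec}.

\section{Extremal values of the modulation factor}

The constants of Theorem \ref{thm:main} are not explicit. For the variance in a Riemannian manifold, they can be complemented by explicit bounds that involve only the sectional curvature. Since $\E|\MM_1\mu_n(\bar x)|^2=\mm_2/n$, it suffices to compare $\dist(\bar x,\bar x_n)$ with $|\MM_1\mu_n(\bar x)|$ for each sample. Estimates of this kind go back to Karcher \cite{Karcher}.

\subsection{Curvature bounded from above}
Normalize $\kappa=1$. Let $\nu$ be supported in a KKC ball $\bar B(o,r)$, let $z$ be its mean, and let $x\ne z$ be another point of the ball. Put $t=\dist(x,z)$ and $c=\cos t$. For a point $y$, put $\rho=\dist(x,y)$, $\rho'=\dist(z,y)$, and
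\[
\phi=\langle\log_xy,\log_xz\rangle/t,\qquad\phi'=\langle\log_zy,\log_zx\rangle/t.
\]
Then $\int\phi\,d\nu\le|\MM_1\nu(x)|$ and $\int\phi'\,d\nu=0$. The hinge comparison \eqref{eq:hinge} at $x$ and at $z$ gives
\begin{equation}\label{eq:two}
\phi\sin t\ge S(\rho)(\cos\rho'-c\cos\rho),\qquad\phi'\sin t\ge S(\rho')(\cos\rho-c\cos\rho').
\end{equation}
The sum of the right sides is $(S(\rho)-S(\rho'))(\cos\rho'-\cos\rho)+(1-c)(f(\rho)+f(\rho'))$. Its first term is nonnegative because $S$ increases, and $\int f(\rho')\,d\nu\ge0$ by \eqref{eq:ball}. Thus $|\MM_1\nu(x)|\ge\tan(t/2)\int f(\rho)\,d\nu$. Inserting this in \eqref{eq:ball}, we find
\[
\cos r\le|\MM_1\nu(x)|\big(\cos s\cot(t/2)+\sin s\big)\le\frac{|\MM_1\nu(x)|}{\sin(t/2)}.
\]
Since $t\le\pi\sin(t/2)$, we conclude that
\begin{equation}\label{eq:rough}
t\le\pi\,|\MM_1\nu(x)|/\cos r.
\end{equation}

When $x=o$, we have $\rho,t\le r<\pi/2$, and a better combination of \eqref{eq:two} is available:
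\[
\Big(\phi+\frac{\phi'}c\Big)\sin t\ge\big(S(\rho)-S(\rho')\big)\Big(\cos\rho'-\frac{\cos\rho}c\Big)+f(\rho)\Big(\frac1c-c\Big).
\]
The first product can be negative only if $\theta=\cos\rho'/\cos\rho$ lies in $(1,1/c)$. In that case $\rho'<\rho$, so $f(\rho')\ge f(\rho)$, which means $S(\rho')\ge S(\rho)/\theta$. The product is then at least
\[
-f(\rho)\Big(1-\frac1\theta\Big)\Big(\frac1c-\theta\Big)\ge-f(\rho)\big(c^{-1/2}-1\big)^2.
\]
The inequality of arithmetic and geometric means gives $2c^{-1/2}+c\ge3$. In all cases, therefore,
\[
\Big(\phi+\frac{\phi'}c\Big)\sin t\ge f(\rho)\big(2c^{-1/2}-1-c\big)\ge2(1-c)f(\rho).
\]
Integrating, and using $2\tan(t/2)\ge t$ and $f(\rho)\ge f(r)$, we obtain
\begin{equation}\label{eq:sharp}
t\le\frac{\tan r}r\,|\MM_1\nu(o)|.
\end{equation}

\subsection{Curvature bounded from below}
Let $\M$ be complete with sectional curvature at least $-1$, and let $F=\frac12\int\dist(\cdot,y)^2\nu(dy)$. For a unit vector $u$ at $x$, $\tau\ge0$ and $\rho=\dist(x,y)$, Toponogov's hinge theorem \cite{CE} gives
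\[
\cosh\dist(\exp_x\tau u,y)\le\cosh\rho\cosh\tau-\frac{\sinh\rho}\rho\langle\log_xy,u\rangle\sinh\tau.
\]
The function $\frac12\operatorname{arccosh}^2$ is increasing and concave, with derivative $\rho/\sinh\rho$ at $\cosh\rho$. Hence
\begin{equation}\label{eq:lower}
F(\exp_x\tau u)\le F(x)+(\cosh\tau-1)\int\rho\coth\rho\,d\nu-\langle\MM_1\nu(x),u\rangle\sinh\tau.
\end{equation}
Let $\nu$ be supported in $\bar B(o,r)$, let $z$ minimize $F$, and put $t=\dist(o,z)$. At both $x=o$ and $x=z$, we have $\int\rho^2d\nu\le r^2$. The function $\rho\coth\rho=1+\sum_{k\ge1}2\rho^2/(\rho^2+k^2\pi^2)$ is increasing and concave in $\rho^2$, so the integral in \eqref{eq:lower} is at most $f_0=r\coth r$ at both points.

Apply \eqref{eq:lower} at $z$ in the direction of $o$. Then apply it at $o$ in the direction of $\MM_1\nu(o)$, with $\tau=|\MM_1\nu(o)|/f_0$. This gives
\[
f_0(\cosh t-1)\ge F(o)-F(z)\ge f_0(\tau\sinh\tau-\cosh\tau+1)\ge f_0(\cosh\tau-1),
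\]
that is,
\begin{equation}\label{eq:sharplow}
t\ge\frac{\tanh r}r\,|\MM_1\nu(o)|.
\end{equation}

\subsection{Sharp bounds for all sample sizes}
We apply \eqref{eq:rough}, \eqref{eq:sharp} and \eqref{eq:sharplow} to $\nu=\mu_n$ at the point $\bar x$. To see that the last two constants are optimal, take the uniform law on the hypersphere of radius $r$ in the sphere of dimension $d$. Then $H=(\frac1d+(1-\frac1d)r\cot r)\Id$, as in \cite[Section 7]{Pennec}. By Theorem \ref{thm:clt}, $\alpha_n\to(\frac1d+(1-\frac1d)r\cot r)^{-2}$, and we let $d\to\infty$. The hyperbolic case is the same with $\coth$.

\begin{theorem}[The archetypal modulation factor is extremal]\label{thm:mod}
Let $\kappa>0$, $n\ge1$ and $\mm_2>0$.
\begin{enumerate}
\item If $\mu$ is supported in a KKC ball $\bar B(o,r)$ with curvature at most $\kappa$, then $\alpha_n\le\pi^2/\cos^2(\sqrt\kappa\,r)$. If the ball is centered at $\bar x$, then
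\[
\alpha_n\le\frac{\tan^2(\sqrt\kappa\,r)}{\kappa r^2}.
\]
\item If $\M$ is complete with curvature at least $-\kappa$, and $\mu$ is supported in a ball $\bar B(\bar x,r)$ around one of its Fr\'echet means, then
\[
\alpha_n\ge\frac{\tanh^2(\sqrt\kappa\,r)}{\kappa r^2}.
\]
\end{enumerate}
For each admissible $r$, the two displayed constants are the best that hold for all $n$ and all dimensions. The bound for an arbitrary center has the optimal order of growth as $\sqrt\kappa\,r\to\pi/2$.
\end{theorem}

\section{Discussion}

The small-sample and large-sample descriptions of the empirical mean are two truncations of one expansion, whose successive terms decrease like powers of $\varepsilon/n$. The reason is algebraic. The mean is the tangent average on every geodesic through the base point, and this limits the powers of $1/n$ that can occur at a given order in $\varepsilon$. The resulting remainders are optimal for the bias and the covariance, and they hold throughout the KKC and ALC ranges.

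Two questions are not settled here. First, the constants of Theorem \ref{thm:main} come from compactness, and we have not determined how they grow near the boundary of the KKC range. Second, the sharp upper bound of Theorem \ref{thm:mod} is proved only for a ball centered at the mean. For other centers we obtain the right order of growth, but we do not know whether the constant $\tan^2(\sqrt\kappa\,r)/(\kappa r^2)$ remains valid.

\begin{thebibliography}{99}
\bibitem{Afsari} B. Afsari. Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. \emph{Proc. Amer. Math. Soc.} 139, 2011.
\bibitem{AL} M. Arnaudon and X.-M. Li. Barycenters of measures transported by stochastic flows. \emph{Ann. Probab.} 33, 2005.
\bibitem{BP} R. Bhattacharya and V. Patrangenaru. Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} 33, 2005.
\bibitem{BBS} Y. Boukhateb, V.-E. Brunel and A. J. Stromme. Geometry and barycenters in large CAT($\kappa$) spaces. arXiv:2610.17909, 2026.
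\bibitem{BS} V.-E. Brunel and J. Serres. Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069, 2025.
\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. arXiv:1901.02556, 2019.
\bibitem{CE} J. Cheeger and D. G. Ebin. \emph{Comparison Theorems in Riemannian Geometry}. North-Holland, 1975.
\bibitem{Gavrilov} A. V. Gavrilov. The double exponential map and covariant derivation. \emph{Siberian Math. J.} 48, 2007.
\bibitem{HLW} T. Hotz, H. Le and A. T. A. Wood. Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. \emph{Probab. Theory Related Fields} 189, 2024.
\bibitem{HEH} S. Hundrieser, B. Eltzner and S. F. Huckemann. Finite sample smeariness of Fr\'echet means and application to climate. arXiv:2005.02321, 2020.
\bibitem{Karcher} H. Karcher. Riemannian center of mass and mollifier smoothing. \emph{Comm. Pure Appl. Math.} 30, 1977.
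\bibitem{Kendall} W. S. Kendall. Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence. \emph{Proc. London Math. Soc.} 61, 1990.
\bibitem{LPRS} T. Le Gouic, Q. Paris, P. Rigollet and A. J. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25, 2023.
\bibitem{vM} R. von Mises. On the asymptotic distribution of differentiable statistical functions. \emph{Ann. Math. Statist.} 18, 1947.
\bibitem{Pennec} X. Pennec. Curvature effects on the empirical mean in Riemannian and affine manifolds: a non-asymptotic high concentration expansion in the small-sample regime. arXiv:1906.07418, 2019.
\bibitem{RSU} P. Rilstone, V. K. Srivastava and A. Ullah. The second-order bias and mean squared error of nonlinear estimators. \emph{J. Econometrics} 75, 1996.
\bibitem{Sch} C. Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.
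\end{thebibliography}

\end{document}
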